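# String theory extensions of Einstein–Maxwell fields: the sharp bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the stationary Einstein theory with $k$ Maxwell fields can be extended to heterotic string theory with $d$ toroidally compactified dimensions and $n$ Abelian gauge fields. For $2k\le d+n-1$, a linear map extends every solution. For $2k>d+n-1$, we prove that a generic solution has no extension whose three-metric is even conformal to the original one. No ansatz is assumed, so the bound holds for derivative-dependent and nonlocal procedures alike. The largest admissible value is $k=11$ for the ten-dimensional heterotic string and $k=7$ for maximal supergravity. The proof compares the transport of polarizations along complex null geodesics in the two theories.

## 1 Introduction

Hidden symmetries of dimensionally reduced gravity are a principal source of exact solutions in low-energy string theory [1]. Herrera-Aguilar and Kechkin [2] used them to map the stationary Einstein–multi-Maxwell (EmM) theory with $k$ Maxwell fields into heterotic string theory with $d=2k+1$ compactified dimensions. Their map preserves the three-metric, and in ten dimensions it accommodates $k=3$. In this paper we find the exact range of $(k,d,n)$ in which such an extension exists, with no restriction on how it is constructed.

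The three-dimensional heterotic theory was identified as a symmetric space model in [3], and its matrix potential formulation was developed in [4]. Extensions of Einstein–Maxwell fields were obtained in [2, 5, 6], and the four-dimensional model with many vector fields was studied in [7]. The constructive half of our result is a simple consequence of these works. For $d=1$ it is an intermediate step of [2].

The new half is the converse. A study of totally geodesic subspaces can only exclude maps that act pointwise on the potentials. Similarly, the recent classification of embeddings into a two-vector dilaton model [8] concerns maps with constant coefficients. Here we exclude the heterotic solution itself, however it might be produced.

This is a question in the spirit of Rainich [9], who recovered a single Maxwell field from the metric. A related inverse problem recovers the target metric of a harmonic map from boundary data [10]. We use Dencker's idea of transporting polarizations along bicharacteristics [11]. Our Lemma 3 is akin to the generic absence of Killing tensors [12] and of twisted conformal Killing tensors [13]. In those works the metric or the connection can be varied freely, whereas ours must satisfy field equations.

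Section 2 fixes the formalism and Section 3 gives the results. Sections 4 and 5 prove the obstruction, and Section 6 discusses the special solutions that escape it.

## 2 Formalism for 3D heterotic string and EmM theories

In this section we describe both theories as gravitating $\sigma$-models and identify the free data of an EmM solution.

A $\sigma$-model with target metric $G$ and three-metric $h$ has the equations

$$R_{ij}=G_{AB}\,\partial_i\phi^A\partial_j\phi^B,\qquad \Delta\phi^A+\Gamma^A_{BC}\nabla\phi^B\cdot\nabla\phi^C=0. \tag{2.1}$$

For heterotic string theory in $d+3$ dimensions, reduced on $d\ge1$ directions including time, the fields form a real $(d+1)\times(d+n+1)$ matrix $\mathcal Z$. The target metric is [2, 4]

$$\mathrm{Tr}\left[d\mathcal Z\,(\Xi-\mathcal Z^T\Sigma\mathcal Z)^{-1}d\mathcal Z^T(\Sigma-\mathcal Z\Xi\mathcal Z^T)^{-1}\right], \tag{2.2}$$

where $\Sigma$ and $\Xi$ have the form $\mathrm{diag}(-1,-1,1,\dots,1)$. The charging symmetries are $\mathcal Z\to\mathcal C_1\mathcal Z\mathcal C_2$ with $\mathcal C_1^T\Sigma\mathcal C_1=\Sigma$ and $\mathcal C_2^T\Xi\mathcal C_2=\Xi$. The complexified isotropy algebra and tangent module are

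$$\mathfrak h=so(d+1)\oplus so(d+n+1),\qquad \mathfrak m=\mathbb C^{d+1}\otimes\mathbb C^{d+n+1}. \tag{2.3}$$

For the EmM theory with $k\ge1$, the Ernst potentials can be traded for a complex row $z$ of length $k+1$ [2]. Put $\sigma=\mathrm{diag}(1,-1,\dots,-1)$ and $\rho=1-z\sigma z^\dagger$. The target $X$ has the metric

$$2\rho^{-1}\,dz\,(\sigma-z^\dagger z)^{-1}dz^\dagger. \tag{2.4}$$

From now on $\phi^A$ denotes the real and imaginary parts of $z$.

The metric (2.4) has Kähler potential $-2\log\rho$ and constant nonzero holomorphic curvature. Its complexified tangent space is $U\oplus U^*$, with $\dim U=k+1$. The curvature vanishes on $\Lambda^2U$ and $\Lambda^2U^*$, and

$$R(a,\bar a)\,b=c\left(\langle\bar a,a\rangle b+\langle\bar a,b\rangle a\right),\qquad a,b\in U,\quad \bar a\in U^*,\quad c\ne0. \tag{2.5}$$

Let us take Gaussian coordinates, $h=(dx^3)^2+h_{ab}\,dx^adx^b$ with $a,b=1,2$. In three dimensions the Ricci tensor determines the Riemann tensor. The equations for $\phi$, $R_{3a3b}$, $R_{3a12}$ and $R_{1212}$ therefore take the form

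$$\begin{aligned}
\partial_3^2\phi&=-h^{ab}\partial_a\partial_b\phi+\dots, & \partial_3^2h_{ab}&=\dots,\\
\partial_3\partial_1h_{a2}&=\partial_3\partial_2h_{a1}+\dots, & \partial_1^2h_{22}&=2\partial_1\partial_2h_{12}-\partial_2^2h_{11}+\dots,
\end{aligned} \tag{2.6}$$

where the dots contain derivatives of order at most one.

We call a derivative of $\phi$ or $h_{ab}$ (of order $\ge0$) *free* if it is not a derivative of a left-hand side of (2.6). Rank derivatives by total order, then by the number of $\partial_3$, then by the number of $\partial_1$. Each right-hand side has lower rank than its left-hand side. Hence every derivative of order $r$ is a polynomial over $\mathbb Q$ in the free derivatives of order $\le r$, in $1/\rho$ and in $1/\det h$.

The free derivatives at a point can be prescribed as arbitrary convergent Taylor data with $h$ positive and $\rho\neq0$. Indeed, the Cauchy–Kovalevskaya theorem solves the second line of (2.6) on $x^3=0$, as a system in $x^1$. It then solves the first line as a system in $x^3$. The contracted Bianchi identity is a homogeneous linear Cauchy–Kovalevskaya system for the constraints, so they remain satisfied.

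In particular, there is a solution whose free derivatives are algebraically independent over $\mathbb Q$. Its derivatives generate a differential field $\mathcal F_0$, which is the field of rational functions of the free derivatives. We call this solution the *generic seed*.

## 3 String theories from the stationary EmM system: the exact range

In this section we state the results, construct the extensions, and reduce their nonexistence to a general obstruction.

Let $(h,\phi)$ be an EmM solution. A solution $(h',\psi)$ of (2.1) with another target is an *extension* of it if

$$h'=\chi h$$

for some positive function $\chi$. No relation between $\psi$ and $\phi$ is required. This includes the maps of [2, 5]. It also includes any stationary solution whose four-dimensional metric is conformal to that of the seed, with the same time translation.

**Theorem 1.** *Let $k,d\ge1$ and $n\ge0$.*

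*(a) If $2k\le d+n-1$, every solution of the stationary Einstein theory with $k$ Maxwell fields has a heterotic extension with $h'=h$.*

*(b) If $2k>d+n-1$, there is a nonzero polynomial $P$ in finitely many free derivatives that vanishes identically, in every Gaussian chart, on each smooth EmM solution having a smooth heterotic extension.*

In case (b), an open dense set of free data thus gives solutions with no extension on any neighbourhood of the initial point. This set contains arbitrarily weak fields.

To prove (a), replace each component $z'+iz''$ of $z$ by the block $\begin{pmatrix}z'&-z''\\ z''&z'\end{pmatrix}$. This gives a real $2\times(2k+2)$ matrix $\tilde{\mathcal Z}$. Since $2k+2\le d+n+1$, we can set

$$\mathcal Z=\mathcal C_1\begin{pmatrix}\tilde{\mathcal Z}&0\\0&0\end{pmatrix}\mathcal C_2. \tag{3.1}$$

It suffices to consider $\mathcal C_1=1$ and $\mathcal C_2=1$. The matrices (3.1) then form the common fixed set of three isometries:

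- the sign change of the extra rows;
- the sign change of the extra columns;
- conjugation of all $2\times2$ blocks of $\tilde{\mathcal Z}$ by the matrix representing $i$.

This set is therefore totally geodesic. On it $\Sigma$ and $\Xi$ become $-1$ and $-\sigma$, transposition becomes Hermitian conjugation, and the trace becomes twice the real part. Thus (2.2) restricts to (2.4), and (3.1) maps solutions to solutions. This proves (a). The multidimensional fields follow from $\mathcal Z$ by Eq. (2.7) of [2].

For (b) we allow a more general target. Let $Y$ be a pseudo-Riemannian symmetric space of a semisimple group, with complexified isotropy algebra $\mathfrak h$ acting faithfully on the tangent module $\mathfrak m$. We assume that $Y$ has a chart in which the metric is rational over $\mathbb Q$. This is true of (2.2) and (2.4). It is also true of the supergravity cosets in the Borel gauge, with exponentials of the dilatons as coordinates.

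**Theorem 2.** *Suppose that no homomorphism $sl(k+1,\mathbb C)\to\mathfrak h$ makes $\mathfrak m$ contain the defining representation. Then a nonzero polynomial in the free derivatives vanishes on every EmM solution having an extension with target $Y$.*

Let us deduce Theorem 1(b). Put $N=k+1$. A homomorphism into (2.3) makes $\mathfrak m=V_1\otimes V_2$, where $V_1$ and $V_2$ are orthogonal $sl(N)$-modules. Both have dimension less than $2N$, because $d+n+1<2N$.

An orthogonal module is a sum of irreducible orthogonal modules and of pairs $W\oplus W^*$ with $W$ nontrivial. Each such pair has dimension at least $2N$, so no pairs occur.

The centre of $SL(N)$ acts on a self-dual irreducible module by $\pm1$. For $N=2$ it acts trivially on the orthogonal ones, since they have integer spin. In either case its generator cannot have the eigenvalue $e^{2\pi i/N}$ on $V_1\otimes V_2$. The defining representation is therefore absent, and Theorem 2 applies.

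Two further consequences follow.

**Corollary 1.** *Every stationary solution with $k$ Maxwell fields extends to toroidally compactified maximal supergravity if and only if $k\le7$. For $k\ge8$ the generic solution has no extension.*

Here $Y=E_{8(8)}/SO^*(16)$ [1], so $\mathfrak h=so(16)$. A nonzero homomorphism from $sl(N)$ requires $N\le9$ by rank. The case $N=9$ is impossible: the only nontrivial irreducible modules of dimension at most $16$ are $\mathbf 9$ and $\bar{\mathbf 9}$, and they would have to occur together. Theorem 2 thus excludes $k\ge8$.

For the converse we use an elementary truncation. The equations of four-dimensional $\mathcal N=8$ supergravity [14] are invariant under

$$\mathrm{diag}(\omega,\dots,\omega,\omega^{-1})\in SU(8),\qquad \omega=e^{2\pi i/3}.$$

This element fixes no scalar in $\Lambda^4\mathbb C^8$ and exactly seven self-dual field strengths in $\Lambda^2\mathbb C^8$. Its fixed bosonic sector is the Einstein theory with seven Maxwell fields.

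**Corollary 2.** *The three-metric of a generic solution with $k$ Maxwell fields is not conformal to that of any solution with fewer Maxwell fields.*

Indeed, with $k'<k$ fields one has $\mathfrak h=gl(k'+1)$, which admits no nonzero homomorphism from $sl(k+1)$.

## 4 Linearized fields on the null cone

In this section we show that an extension forces part of the EmM polarization transport to occur in the theory with target $Y$.

We work algebraically. Let $\mathcal F\supset\mathcal F_0$ be an algebraically closed field with commuting derivations $\partial_1,\partial_2,\partial_3$. Assume that it contains elements $\chi\ne0$ and $\psi^A$ such that $(h'=\chi h,\psi)$ solves (2.1) with target $Y$, where $(h,\phi)$ is the generic seed. The metric of $Y$ is understood to be regular and nondegenerate at $\psi$. We return to smooth solutions at the end of Section 5.

**Variations.** Let $\delta:\mathcal F\to\Omega$ be the universal derivation over $\mathbb Q$, with $\Omega$ the space of Kähler differentials. The rule

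$$\partial_i(a\,\delta b)=(\partial_ia)\,\delta b+a\,\delta(\partial_ib)$$

makes $\Omega$ a module over $\mathcal D=\mathcal F[\partial_1,\partial_2,\partial_3]$ [15]. Applying $\delta$ to a field equation gives its linearization. Algebraically independent elements have linearly independent variations.

**Operators.** Put $q(p)=h^{ij}p_ip_j$, an irreducible polynomial. Let $\mathcal E_m$ consist of the formal sums $\sum_{j\le m}a_j(p)$, where $a_j$ is a homogeneous rational function of degree $j$ over $\mathcal F$ with denominator prime to $q$. With the product

$$a\circ b=\sum_\beta\frac1{\beta!}\,\partial_p^\beta a\;\partial^\beta b,$$

the union $\mathcal E=\bigcup_m\mathcal E_m$ is a ring containing $\mathcal D$. It is the microlocalization of $\mathcal D$ at the null cone. We use three standard facts [16]:

- $\mathcal E$ is flat over $\mathcal D$.
- $\mathcal E_0$ is Noetherian.
- If a $\mathcal D$-module $N$ is filtered by the order of operators acting on finitely many generators, then $\mathrm{gr}(\mathcal E\otimes_{\mathcal D}N)$ is obtained from $\mathrm{gr}\,N$ by inverting the homogeneous polynomials prime to $q$.

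We also need an *inversion rule*. If the principal symbol of a matrix over $\mathcal E$ has independent columns modulo $q$, then the matrix has a left inverse of the opposite order. To see this, normalize the column orders by powers of the invertible operator $\partial_3$. Then select a square submatrix whose symbol has determinant prime to $q$, and invert it by a geometric series.

Let $K_\bullet$ be the graded field generated by $\mathcal F[p]/(q)$ and the inverses of its nonzero homogeneous elements. Its degree-zero part $K$ is the function field of the conic $q=0$. The generator of the null geodesic flow,

$$\mathsf H=2p^i\partial_i-(\partial_iq)\frac{\partial}{\partial p_i},$$

acts on $K_\bullet$. We regard $K$ as a differential field with derivation $p_3^{-1}\mathsf H$. The pulled-back Levi-Civita connections, taken along this derivation, define differential modules $U$, $T^*X=U^*\oplus U$ and $T^*Y$ over $K$.

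**The seed.** All variations will be regarded as elements of $M=\mathcal E\otimes_{\mathcal D}\Omega$. Write $[\,\cdot\,]_j$ for a differential operator of order at most $j$ applied to its argument. The linearized seed equations include

$$\begin{aligned}
\Delta\delta\phi^A+2\Gamma^A_{BC}\nabla\phi^B\cdot\nabla\delta\phi^C&=[\delta\phi]_0+[\delta h]_1,\\
\partial_3^2\,\delta h_{ab}&=[\delta\phi]_1+[\delta h]_1.
\end{aligned} \tag{4.1}$$

Define $M_X=\sum_A\mathcal E\,\delta\phi^A$, with filtration $F_jM_X=\sum_A\mathcal E_j\,\delta\phi^A$. The second equation and the inversion rule give

$$\delta h\in F_{-1}M_X. \tag{4.2}$$

The first equation then shows that $\Delta F_jM_X\subset F_{j+1}M_X$. Hence $q$ annihilates $\mathrm{gr}\,M_X$, and $\Delta$ induces on it an operator $T$ of degree one. Let $e^A$ be the symbol of $\delta\phi^A$, that is, its class in $\mathrm{gr}_0M_X$.

**Lemma 1.** *The $e^A$ form a basis of $\mathrm{gr}\,M_X$ over $K_\bullet$, and*

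$$T(fe^A)=(\mathsf Hf)\,e^A-f\,\Gamma^A_{BC}(\mathsf H\phi^B)\,e^C. \tag{4.3}$$

*Thus $(\mathrm{gr}_0M_X,\,p_3^{-1}T)$ is the differential module $T^*X$.*

*Proof.* The commutator of $\Delta$ with an operator of symbol $f$ has symbol $\mathsf Hf$. Together with (4.1) and (4.2), this gives (4.3).

Suppose that the $e^A$ are dependent. Apply the facts above to the $\mathcal D$-submodule of $\Omega$ generated by $\delta\phi$ and $\delta h$. After clearing denominators, we obtain a relation in $\Omega$,

$$b_A(\partial)\,\delta\phi^A=[\delta\phi]_{r-1}+[\delta h]_{r-1},$$

where the $b_A$ are homogeneous of degree $r$ and not all divisible by $q$. Using (4.1), reduce them modulo $q$ to degree at most one in $p_3$.

The left side is now a nontrivial combination of variations of free derivatives of order $r$. The right side involves only variations of free derivatives of lower order. This contradicts their independence. $\square$

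**The extension.** The variation $\delta\psi$ need not be related to $\delta\phi$ by an operator, and no bound on their relative order is available. The next lemma requires neither.

**Lemma 2.** *Some nonzero differential submodule of $T^*X$ is isomorphic to a subquotient of $T^*Y\otimes L$, where $L$ has rank one.*

*Proof.* We first fix a gauge. The operator $\zeta\mapsto(\mathcal L_\zeta h')_{3j}$ has a symbol with determinant proportional to $p_3^3$. We can therefore choose $\zeta^i\in M$ so that

$$\hat\delta h'=\delta h'-\mathcal L_\zeta h'$$

has vanishing $3j$ components. Put $\hat\delta\psi=\delta\psi-\zeta^i\partial_i\psi$. By general covariance, $(\hat\delta h',\hat\delta\psi)$ still solves the linearized equations.

Let $M_Y=\sum_A\mathcal E\,\hat\delta\psi^A$, filtered in the same way as $M_X$. The equation for $R_{3a3b}$ again gives $\hat\delta h'\in F_{-1}M_Y$. Since

$$\Delta_{h'}=\chi^{-1}\left(\Delta+\tfrac12\chi^{-1}\nabla\chi\cdot\nabla\right),$$

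the same operator $\Delta$ maps $F_jM_Y$ into $F_{j+1}M_Y$. It induces (4.3), with the connection of $Y$ and an additional scalar term $-\mathsf H\chi/4\chi$. Thus $\mathrm{gr}_0M_Y$ is a quotient of $T^*Y$ twisted by a module of rank one.

Next we find an element common to $M_X$ and $M_Y$. Set $\mathcal K(\omega,\zeta)=\omega h-\mathcal L_\zeta h'$, so that

$$\hat\delta h'=\chi\,\delta h+\mathcal K(\delta\chi,\zeta).$$

The symbol of $\mathcal K$ has independent columns, because $p_{(i}\zeta_{j)}$ has rank at most two while $h$ has rank three. Let $\mathcal K^-$ be a left inverse and put $\Lambda=1-\mathcal K\mathcal K^-$. This matrix has order zero and satisfies $\Lambda\mathcal K=0$. Hence the components of

$$\tau=\Lambda\,\hat\delta h'=\Lambda(\chi\,\delta h) \tag{4.4}$$

belong to $B=M_X\cap M_Y$.

We claim that $\tau$ has a nonzero symbol in $\mathrm{gr}_{-1}M_X$. Otherwise the symbol of $\delta h$ would have the form $\gamma_{ij}=\omega h_{ij}+p_{(i}\eta_{j)}$. On $q=0$, the linearized Einstein equation has the symbol

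$$-\tfrac12\left(p_ip_j\gamma^l{}_l-p_ip^l\gamma_{lj}-p_jp^l\gamma_{li}\right)=p_iw_j+p_jw_i,\qquad w_j=G_{AB}\,\partial_j\phi^A e^B.$$

For such a $\gamma$ the left side equals $-\frac12\omega p_ip_j$, so $w_j=-\frac14\omega p_j$. But the first derivatives of $\phi$ are free and $\dim X\ge4$, so $d\phi$ has rank three. By Lemma 1 the three $w_j$ are then independent over $K_\bullet$. This contradiction proves the claim.

Finally, put $B_j=B\cap F_jM_Y=\partial_3^jB_0$. The $\mathcal E_0$-module $B_0$ is finitely generated, because $\mathcal E_0$ is Noetherian. Hence $B_0\subset F_mM_X$ for some $m$. There is a least such $m$, since $B_0$ contains a power of $\partial_3$ applied to the components of $\tau$.

The inclusion $B\subset M_X$ now induces a nonzero $K_\bullet$-linear map of degree $m$ from $\mathrm{gr}\,B\subset\mathrm{gr}\,M_Y$ to $\mathrm{gr}\,M_X$. It commutes with the operators induced by $\Delta$. Since $\mathrm{gr}_mM_X=p_3^m\,\mathrm{gr}_0M_X$, the degree shift is another twist of rank one. The image of this map gives the required submodule. $\square$

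## 5 Obstruction from the transport of polarizations

In this section we show that the transport on $U$ admits no reduction below $SL(k+1)$, and then complete the proof of Theorem 2.

We take differential Galois groups over the algebraic closure $\bar K$, whose field of constants is algebraically closed. Two standard results will be used [17, Proposition 1.31 and Theorem 2.33]:

- If a connection matrix takes values in the Lie algebra of a connected algebraic group, its Galois group is conjugate to a subgroup of that group.
- Differential subquotients of tensor constructions on a module correspond to subquotients of the associated representations of its Galois group.

**Lemma 3.** *The Galois group of $U$ contains $SL(k+1)$.*

*Proof.* By Chevalley's theorem, the Galois group is the stabilizer of a line in a tensor construction $W$ on $U$. This line corresponds to a parallel line over $\bar K$. It suffices to show that every parallel line is stabilized by $sl(U)$.

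We may replace the line by the product of its conjugates over $K$, taken in a symmetric power of $W$. A connected group stabilizing the product stabilizes each factor. We may therefore assume that the line is defined over $K$.

It then defines a morphism from the conic to a projective space. After squaring the line if necessary, this morphism has even degree. The line is then spanned by a homogeneous polynomial $s(\xi)$, of some degree $\nu$, with no zeros on $q(\xi)=0$. Here we write the momentum as $\xi$, to distinguish it from the symbol variable $p$.

The line is parallel, so

$$(\mathsf H+A-\alpha)\,s=0\pmod{q(\xi)},\qquad A=\Gamma_B\,\mathsf H\phi^B, \tag{5.1}$$

where $\Gamma_B$ are the connection matrices on $W$. The factor $\alpha$ has degree one. It has no poles on the conic, because $s$ has no zeros, so it is a linear form in $\xi$.

Apply $\delta$ to the coefficients of (5.1), and introduce the covariant variation $s'=\delta s+\Gamma_B\,\delta\phi^Bs$. Modulo $q(\xi)$ we obtain

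$$(\mathsf H+A-\alpha)\,s'-(\delta\alpha)\,s=R(\mathsf H\phi,\delta\phi)\,s+\partial_i(\delta q)\frac{\partial s}{\partial\xi_i}+[\delta h]_0, \tag{5.2}$$

with $\delta q=\delta h^{ij}\xi_i\xi_j$. By (4.2), the right side has coefficients in $F_0M_X$, and its last term has coefficients in $F_{-1}M_X$.

For any $f\in M$, the left side is unchanged by $(s',\delta\alpha)\to(s'-fs,\ \delta\alpha-\mathsf Hf)$. Choose a linear functional on the coefficients that equals one on $s$, and use this freedom to make it vanish on $s'$.

The left side of (5.2) is now a matrix differential operator on the remaining coefficients of $s'$ and $\delta\alpha$. Its symbol is

$$(a,\beta)\longmapsto 2(\xi\cdot p)\,a(\xi)-\beta(\xi)\,s(\xi).$$

This symbol is injective when $q(p)=0$. Indeed, $\xi\cdot p=0$ is the tangent to the conic at $\xi=p$, and $s(p)\ne0$. If the expression vanishes, $\beta$ must vanish to second order at $p$ along the conic. Then $\beta=2\kappa\,\xi\cdot p$ and $a=\kappa s$ for some $\kappa$, and our normalization forces $\kappa=0$.

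By the inversion rule, $s'$ has coefficients in $F_{-1}M_X$ and $\delta\alpha$ has coefficients in $F_0M_X$. Take the symbol of (5.2) in degree zero and set $\xi=p$. The term containing $s'$ drops out because $p\cdot p=0$. The term containing $\delta q$ is proportional to $p_i\,\partial s/\partial p_i=\nu s$. Therefore

$$e^A\,R(v,\partial_A)\,s(p)\ \in\ (\mathrm{gr}\,M_X)\,s(p),\qquad v=2p^i\partial_i\phi.$$

The $e^A$ are independent by Lemma 1. Hence $R(v,a)$ stabilizes the line for every tangent vector $a$.

The first derivatives of $\phi$ are free, so $R_{ij}$ is not proportional to $h_{ij}$. Thus $G(v,v)=4R^{ij}p_ip_j$ is nonzero in $K_\bullet$. Writing $v=v_++v_-$ in $U\oplus U^*$, we get $\langle v_-,v_+\rangle\ne0$.

Choose a basis of $U$ with $u_0=v_+$ and with $u_1,\dots,u_k$ spanning $\ker v_-$. Let $\bar u^j$ be the dual basis. By (2.5), for $j\ge1$ the operators $R(v,u_j)$ and $R(v,\bar u^j)$ are nonzero multiples of the matrix units $E_{j0}$ and $E_{0j}$. These generate $sl(U)$. $\square$

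We now compare the two connections. On the complexified chart of $Y$, every regular point has a frame in which the metric and curvature tensors take fixed constant values. The conditions on such a frame are algebraic, so one exists at $\psi$ over the algebraically closed field $\mathcal F$. Both tensors are parallel. In this frame the connection therefore takes values in their common stabilizer algebra, which for a semisimple symmetric space is $\mathfrak h$.

Let $\mathfrak g$ be the Lie algebra of the Galois group of $T^*Y\oplus U\oplus L$. It acts on the first summand through $\mathfrak h$. By Lemma 3, its image on the second summand contains $sl(k+1)$. By Levi's theorem, $\mathfrak g$ contains a subalgebra $\mathfrak s\simeq sl(k+1)$ mapping isomorphically onto this $sl(k+1)$. Being simple, $\mathfrak s$ acts trivially on $L$.

Lemma 2 and complete reducibility now show that $\mathfrak m^*$, as an $\mathfrak s$-module, contains the defining representation or its dual. Since $\mathfrak m$ is self-dual, it contains both. This conclusion does not depend on the algebraically closed field of characteristic zero over which it is stated.

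Under the hypothesis of Theorem 2, the generic seed therefore has no extension in any differential field containing $\mathcal F_0$.

It remains to pass to smooth solutions. Form the ring of differential polynomials over $\mathcal F_0$ in the unknowns $\chi$ and $\psi$. Invert $\chi$, the denominators of the metric of $Y$, and its determinant. Let $I$ be the differential ideal generated by the equations (2.1) for $(\chi h,\psi)$.

If $I$ were proper, it would lie in a maximal differential ideal, which is prime in characteristic zero [18]. The algebraic closure of the corresponding fraction field would be a field $\mathcal F$ as in Section 4, and we have excluded this. Hence $1\in I$.

Write $1$ as a finite combination of the equations and their derivatives, and clear the denominators belonging to $\mathcal F_0$. The result expresses a nonzero polynomial $P$ in the free derivatives as a combination of the extension equations and their derivatives. Its coefficients are regular on every solution lying in the charts.

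Now take a smooth seed with a smooth extension. Near any given point, an isometry of $Y$ moves $\psi$ into the chart without changing $h'$. Evaluating the identity there gives $P=0$. This proves Theorem 2, and with it Theorem 1. $\square$

## 6 Exceptional seeds and the Kerr–multi-Newman–NUT family

In this section we note why the familiar black hole solutions do not reveal the bound.

The group $U(k)$ acts on $(z_2,\dots,z_{k+1})$ by isometries of (2.4). Suppose that these functions span a complex vector space of dimension $r$. A constant rotation then sets all but $r$ of them to zero, and (3.1) extends the solution whenever

$$2r\le d+n-1.$$

For the Kerr–multi-Newman–NUT family, $z$ is a single complex function times a constant row [2], so $r\le1$. This family therefore extends for every $k$ as soon as $d+n\ge3$. When $2k>d+n-1$ as well, all these solutions lie on the hypersurface $P=0$.

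## 7 Conclusion and Discussion

Our main result is that all stationary solutions with $k$ Maxwell fields extend to toroidally compactified heterotic string theory exactly when $2k\le d+n-1$. Beyond this range the generic solution has no extension at all.

For the critical heterotic string, with $d=7$ and $n=16$, the largest value is $k=11$, compared with $k=3$ in [2]. For the critical bosonic string, with $d=23$ and $n=0$, the value $k=11$ found in [2] is optimal. For $d+n=2$, even one Maxwell field is excluded. This shows that the passage in [6] to static seeds for those theories cannot be replaced by a construction for all stationary ones.

We close with two remarks. First, Theorem 2 uses only the holonomy representation of the target. It therefore gives a purely algebraic necessary condition for extending EmM fields to any of the symmetric space models of [1].

Second, the theorem is local and concerns the two-derivative toroidal theory. We have proved that $P$ exists but have not computed it. We have not classified the exceptional seeds, nor decided which asymptotically flat solutions are among them. Procedures that change the conformal class of the three-metric, as is possible with a second Killing vector, lie outside our definition of an extension.
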